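# Randomized Multilevel Caching for Every Cost Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the relaxed list update problem, an online model of a memory hierarchy in which accessing position $j$ of a list costs $c_j$, for an arbitrary nondecreasing sequence $c$. Chrobak and Noga proved that one algorithm, Move-To-Front, has the optimal deterministic competitive ratio for every $c$. We prove the randomized counterpart up to a universal constant factor.

Let $D=\sup_N Nc_N/(c_1+\dots+c_N)$. The deterministic ratio is $\Theta(D)$, and we show that the randomized ratio is $\Theta(1+\log D)$. The upper bound is attained by a single algorithm, Merge-Mark, which does not know $c$.

Our main tool is a result about paging. Merge-Mark maintains nested caches of all sizes. For all $h\le k$ simultaneously, its cache of size $k$ is $O(1+\log\frac{k}{k-h+1})$-competitive against an offline cache of size $h$. This order is optimal even for an algorithm that serves one known pair $(h,k)$.

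## 1 Introduction

In the *paging problem*, an algorithm keeps $k$ pages in a cache and pays one unit whenever a requested page is missing. Its efficiency is measured by the *competitive ratio*, the worst-case ratio between its cost and that of an optimal offline strategy. The best deterministic ratio is $k$ [11], and randomization lowers it to $\Theta(\log k)$ [6]. We ask whether this exponential improvement persists when the memory has arbitrarily many levels.

**Memory hierarchies.** In the *relaxed list update problem* [1, 5], $n$ pages are stored in a list. A request to the page at position $j$ costs $c_j$, where $0\le c_1\le c_2\le\cdots$. Afterwards, the requested page may be repeatedly swapped, for free, with any page that precedes it. A hierarchy with finitely many levels corresponds to a step function $c$.

**Stack algorithms.** The first $k$ positions of the list form a cache of size $k$, and these caches are nested. A paging algorithm whose caches are nested as the size varies is called a *stack algorithm* [7]. The cost of a list algorithm is a weighted sum of the fault counts of its caches. An algorithm that does not know $c$ must therefore manage all of them well at once.

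### 1.1 Previous results

Aggarwal et al. [1] introduced the hierarchical memory model and gave a competitive version of LRU for a restricted class of cost functions. Chrobak and Noga [5] proved that Move-To-Front, whose caches are those of LRU, is an optimal deterministic algorithm for every cost function. They also gave a lower bound on its ratio. To our knowledge, no corresponding result was known for randomized algorithms.

For a single cache, the marking algorithm of Fiat et al. [6] is $O(\log k)$-competitive. Young [13] showed that its ratio against an offline cache of size $h\le k$ is $O(1+\log\frac{k}{k-h+1})$, and that this order is optimal.

A natural idea is to run the marking algorithm for every cache size. However, the resulting caches cannot be nested. After the requests $p_1,p_2,p_3,p_4$ to distinct pages, its cache of size 2 is $\{p_3,p_4\}$, while its cache of size 3 lacks $p_3$ with probability $1/3$. The reason is that different cache sizes erase their marks at different times.

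### 1.2 Our contribution

We give a stack algorithm, Merge-Mark, that matches Young's bound up to a constant factor for all pairs $h\le k$ simultaneously (Theorem 9).

The algorithm divides the past into blocks and merges them much as a binary counter propagates carries. Each cache marks the pages requested since some block boundary, and sharing the boundaries keeps the caches nested. The price is that a merge needed by a large cache also erases the marks of all smaller ones. We show that every such merge is of one of two kinds. Either its two sides share many pages, and the offline algorithm pays for it, or they differ in many pages, and a random threshold makes its time hard to predict.

We then determine the competitive ratio for every cost function. Let
$$W(N)=\sum_{j=1}^N c_j,\qquad D=\sup_{N:\,c_N>0}\frac{Nc_N}{W(N)}\ \ge 1 .$$
Merge-Mark is $O(1+\log D)$-competitive (Theorem 11), and no randomized algorithm has ratio below $(1-o(1))\ln D$ (Theorem 12). The deterministic ratio lies between $D$ and $6D$ (Theorem 13). So in every hierarchy, the randomized ratio is the logarithm of the deterministic one, up to a universal constant factor.

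| Algorithm | Nested caches | Ratio against cache size $h\le k$ | Ratio for costs $c$ |
|---|---|---|---|
| Move-To-Front [5, 11] | yes | $\frac{k}{k-h+1}$ | optimal deterministic; **$\Theta(D)$ (Thm. 13)** |
| Marking [6, 13] | no | $O(1+\log\frac{k}{k-h+1})$ | not applicable |
| **Merge-Mark** | **yes** | **$O(1+\log\frac{k}{k-h+1})$ (Thm. 9)** | **$\Theta(1+\log D)$ (Thms. 11, 12)** |

*Table 1: Guarantees of the algorithms. Entries in bold are proved in this paper.*

### 1.3 Related work

For one cache of known size, the exact randomized ratio is the harmonic number $H_k$ [2, 6, 8]. Sleator and Tarjan [11] analyzed Move-To-Front for costs with nonincreasing increments. Torng [12] studied two-level memories in which hits also have a cost. Peserico [10] considered a single cache whose capacity changes over time. Bender et al. [3] discuss the structure of stack algorithms.

We use several existing ideas. Our list is updated by the priority procedure of Mattson et al. [7], and each cache follows the marking rule of [6] between two changes of its boundary. The merging of blocks resembles the logarithmic method of Bentley and Saxe [4]. Lemma 6 is a counting argument in the style of the information transfer method [9]. Theorem 12 adapts the classical paging lower bounds based on uniformly random requests [6, 13].

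## 2 Preliminaries

The requests $\sigma_1,\dots,\sigma_T$ are fixed in advance, that is, the adversary is oblivious. For a set $I$ of times, $P(I)$ is the set of pages requested in $I$. We write $P(s,t]$ for $P(\{s+1,\dots,t\})$.

**Costs.** We fix an infinite nondecreasing sequence $c$ that is not identically zero. An algorithm is *$\rho$-competitive* if, for every list length $n$, its expected cost is at most $\rho\cdot\mathrm{OPT}$ plus a term depending only on $n$ and $c$.

Let $F_k$ be the number of requests that an algorithm finds beyond position $k$. We call them *faults of cache $k$*. With $c_0=0$ and $\Delta_k=c_{k+1}-c_k$, the cost of the algorithm is $\sum_{k=0}^{n-1}\Delta_kF_k$. Moreover,
$$W(N)=\sum_{k\ge0}\Delta_k\,(N-k)^+ . \tag{1}$$

**Offline caches.** An *$h$-schedule* is a sequence of sets $O(0)=\emptyset,O(1),\dots,O(T)$ of size at most $h$, with $O(t)\subseteq O(t-1)\cup\{\sigma_t\}$. It faults at time $t$ if $\sigma_t\notin O(t-1)$. Let $\mathrm{OPT}_h$ be the minimum number of faults of an $h$-schedule. A schedule need not load the requested page, which only strengthens the adversary.

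Every $h$-schedule faults at least $|P(I)|-h$ times in any interval $I$. Also, $\mathrm{OPT}_h\ge d$, where $d=|P(0,T]|$. The next lemma expresses the standard convexity of the optimal fault curve.

**Lemma 1.** *There are numbers $\alpha_1,\dots,\alpha_n\ge0$ such that*
$$\mathrm{OPT}_h=d+\sum_{N=1}^n\alpha_N(N-h)^+\quad\text{for all }h\ge 0,\qquad\text{and}\qquad \mathrm{OPT}\ge\sum_{N=1}^n\alpha_NW(N).$$

*Proof.* To each pair of consecutive requests to the same page, at times $s<t$, associate the interval $[s,t)$. The request at $t$ is a hit exactly when the page is cached throughout this interval. So the maximum number of hits is the maximum number of these intervals that together cover each time at most $h$ times.

Interval matrices are totally unimodular, so this maximum equals the value of its linear relaxation, which is concave in $h$. Hence $X_h=\mathrm{OPT}_h-d$ is convex, and it vanishes for $h\ge n$. The first claim follows with $\alpha_N=X_{N-1}-2X_N+X_{N+1}$.

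In any list strategy, a page enters the first $k$ positions only when it is requested. The same packing bound therefore gives $F_k\ge X_k$. Summing with weights $\Delta_k$ and using (1) proves the second claim. ∎

## 3 Algorithm

Merge-Mark maintains a partition of the past into blocks, derives nested target caches from it, and moves its list towards these targets. It uses a uniformly random order $\pi$ of the pages and numbers $\xi_1,\xi_2,\dots$ uniform in $[1/2,1]$. All these choices are independent.

**Blocks.** After step $t$, the interval $(0,t]$ is partitioned into intervals called *blocks*. The *boundaries* are $0$ and the right endpoints of the blocks. Step $t$ creates exactly one block, $B_t$, whose right endpoint is $t$.

**Definition 1 (Ripe block).** Let $B_b=(a,b]$ be present at the start of step $t$, and let $L=P(a,b]$ and $R=P(b,t]$. The block is *ripe* at step $t$ if
$$|R\setminus L|\ \ge\ \xi_b\,|L\setminus R| .$$

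If no block is ripe, we append $B_t=(t-1,t]$. Otherwise, we take the oldest ripe block $(a,b]$ and replace it, together with all later blocks, by $B_t=(a,t]$. We call this a *merge*, *triggered* by $(a,b]$, with *sides* $L$ and $R$. Blocks are never split, and a removed boundary never reappears.

**Observation 1.** *A block that is not ripe satisfies $|R|<|L|$. The sides of a merge satisfy*
$$|R\setminus L|\le|L\setminus R|\le2\,|R\setminus L| .$$

The first claim uses $\xi_b\le1$, and the last inequality uses $\xi_b\ge1/2$. The remaining inequality says $|R|\le|L|$. It holds because either $b=t-1$ and $|R|=1$, or the block was not ripe at step $t-1$.

**Target caches.** Fix $k\ge1$ and consider the blocks after step $t$. The *marker* $\mu=\mu_k(t)$ is the smallest boundary with $|P(\mu,t]|\le k$. It exists because $t$ is a boundary. The pages of $A=P(\mu,t]$ are *marked*.

If $\mu=0$, we set $V_k(t)=A$. Otherwise, let $(a,\mu]$ be the block ending at $\mu$. The *pool* $K$ consists of the $\min\{k,|P(a,\mu]|\}$ pages requested most recently within this block. We have $|K\cup A|\ge k$, because either $|K|=k$ or $K\cup A=P(a,t]$, which has more than $k$ pages. We set
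$$V_k(t)=A\ \cup\ \{\text{the first }k-|A|\text{ pages of }K\setminus A\text{ in the order }\pi\}.$$

**Lemma 2.** *For all $k,t\ge1$, we have $|V_k(t)|\le k$ and $\sigma_t\in V_k(t)\subseteq V_{k+1}(t)$.*

*Proof.* The size bound is immediate. If $\mu_k(t)<t$, then $\sigma_t$ is marked. If $\mu_k(t)=t$, then $V_k(t)=K$, which contains $\sigma_t$.

Clearly $\mu_{k+1}(t)\le\mu_k(t)$. Suppose the markers are equal, so that the marked sets are equal. If both markers are $0$, the targets coincide. Otherwise, the pool for $k+1$ contains the pool for $k$ and at most one further page. One more page is selected from it, so every page selected for $k$ is selected for $k+1$.

If the markers differ, the block $(a,\mu_k(t)]$ has $a\ge\mu_{k+1}(t)$. Then $V_k(t)\subseteq P(a,t]\subseteq P(\mu_{k+1}(t),t]\subseteq V_{k+1}(t)$. ∎

**Serving a request.** The *level* of a page at step $t$ is the least $k$ such that it belongs to $V_k(t)$, or $\infty$ if there is none. After accessing $\sigma_t$ and updating the blocks, Merge-Mark repeats the following until $\sigma_t$ is at the front: swap $\sigma_t$ with a page of maximum level among those preceding it.

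Let $V_k(0)=\emptyset$. Each element of $V_k(t)\setminus V_k(t-1)$ is called a *load* at time $t$.

**Lemma 3.** *For every $k$, the number $F_k$ is at most the total number of loads of $V_k$.*

*Proof.* Let $C(t)$ be the set of the first $k$ pages after step $t$. The quantity $|V_k\setminus C|$ is initially zero. Updating $V_k$ increases it by at most the number of loads. On a hit, the set $C$ does not change.

On a fault, exactly one swap brings $\sigma_t$ into the first $k$ positions, and it removes a page of maximum level in $C(t-1)$. The set $C(t-1)$ has $k$ pages and lacks $\sigma_t\in V_k(t)$, so it contains a page outside $V_k(t)$. By Lemma 2, the removed page is also outside $V_k(t)$. Thus each fault decreases $|V_k\setminus C|$ by one. ∎

## 4 Analysis of Merge-Mark

Throughout this section, we fix $1\le h\le k<n$ and put $g=k-h+1$. We drop the subscript $k$ from $V_k$ and $\mu_k$. We first bound the loads using the randomness of $\pi$. We then charge this bound to $\mathrm{OPT}_h$ using the randomness of the thresholds $\xi_b$.

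### 4.1 Epochs

The marker $\mu(t)$ is nondecreasing, since new boundaries appear only at the current time. An *epoch* is a maximal interval of times during which the marker is constant. The initial epoch has marker $0$ and at most $d\le\mathrm{OPT}_h$ loads. We call all other epochs *proper*.

Within a proper epoch $J$, the pool $K$ is fixed and $A$ only grows. Let $S_J$ be the set $K\cup A$ at the last time of $J$. We define
$$m_J=|S_J|-k\in[0,k],\qquad \omega_J=m_J+g=|S_J|-h+1,$$
and call $\omega_J$ the *weight* of $J$. None of these quantities depends on $\pi$.

**Lemma 4.** *For fixed thresholds,*
$$\mathbf E_\pi[F_k]\le\mathrm{OPT}_h+\Big(4+\ln\frac kg\Big)\sum_{J\text{ proper}}\omega_J .$$

*Proof.* By Lemma 3, it suffices to count loads. Fix a proper epoch $J$ and write $m=m_J$.

We start with the first step $t$ of $J$. Let $\Lambda(s)$ be the set of the $k$ most recently requested pages at time $s$, or of all requested pages if there are fewer. At any time $s\in J$, the set $K\cup A$ has the form $P(u,s]$ and contains between $k$ and $k+m$ pages. It therefore contains both $V(s)$ and $\Lambda(s)$, and each of these two sets has at most $m$ pages outside the other. In the initial epoch, $V(s)=\Lambda(s)$.

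Passing from $V(t-1)$ through $\Lambda(t-1)$ and $\Lambda(t)$ to $V(t)$, we see that step $t$ has at most $m'+1+m$ loads. Here $m'$ is the value for the preceding epoch, or $0$ if that epoch is the initial one. We charge the term $m'$ to that epoch.

Now consider a later step of $J$, and let $U=K\setminus A$ before the request. The pages of $U$ missing from $V$ are its last $|K\cup A|-k\le m$ pages in the order $\pi$. There are three cases.

- A request to a page of $A$ changes nothing.
- A request outside $K\cup A$ causes one load. There are at most $m$ such requests.
- A request to a page of $U$ causes one load if that page is missing from $V$, and none otherwise. The probability of a load is at most $\min\{1,m/|U|\}$. Each such request decreases $|U|\le k$ by one, so these probabilities sum to at most $m+m\ln(k/m)$, which we read as $0$ for $m=0$.

The expected charge to $J$ is thus at most $1+4m+m\ln(k/m)$. Since $m\ln(g/m)\le g$, this is at most $(4+\ln(k/g))(m+g)$. ∎

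### 4.2 Phases and Charging Framework

We partition the input greedily into *phases* $Q_1,Q_2,\dots$, each a maximal interval with at most $k$ distinct pages. A phase other than the last has exactly $k$ distinct pages, and the next request is to a further page. For $i\ge2$, let
$$\widehat Q_i=Q_{i-3}\cup Q_{i-2}\cup Q_{i-1}\cup Q_i,\qquad e_i=|P(\widehat Q_i)|-h\ \ge\ g,$$
where phases with nonpositive indices are empty. Each time lies in at most four of these intervals, so
$$\sum_{i\ge2}e_i\le4\,\mathrm{OPT}_h. \tag{2}$$

An epoch *ends* at the first step after it. The last epoch ends at $T$. If a proper epoch $J$ ends in $Q_i$, then $i\ge2$ and
$$\omega_J\le e_i+1\le2e_i . \tag{3}$$
To see this, note that if $|P(s,s']|\le k$ and $s'\in Q_j$ with $j\ge2$, then $s$ does not precede $Q_{j-1}$. The last time of $J$ lies in $Q_{i-1}\cup Q_i$. Applying this remark first to the marked set and then to the pool gives $S_J\subseteq P(\widehat Q_i)$.

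A proper epoch with marker $\mu$, other than the last epoch, ends at a step $t$ in one of two ways.

- In an *overflow*, $\mu$ remains a boundary and $|P(\mu,t]|=k+1$.
- In a *cut*, a merge removes the boundary $\mu$.

Consider a cut in $Q_i$ that ends the epoch $J$ and creates the block $(a,t]$, with sides $L$ and $R$. As $a<\mu$, the minimality of $\mu$ gives $|L\cup R|=|P(a,t]|>k$. The *excess* of the cut is $\eta=|L\cup R|-h\ge1$. The block ending at $\mu$ lies in $(a,t]$, so $S_J\subseteq L\cup R$. Together with (3), this gives
$$\omega_J\le2\min\{\eta,e_i\}. \tag{4}$$

The cut is *overlapping* if $|L\cap R|-h\ge\eta/2$, and *drifting* otherwise. A drifting cut has $|L\setminus R|+|R\setminus L|>\eta/2$. By Observation 1, it satisfies
$$|L\setminus R|>\eta/4,\qquad|R\setminus L|>\eta/6 . \tag{5}$$

#### Part 1: Overflows

**Lemma 5.** *In each phase, at most one proper epoch ends by an overflow.*

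*Proof.* Suppose that the markers $\mu<\mu'$ overflow at steps $t<t'$ of the same phase. The interval $(\mu',t']$ has $k+1$ distinct pages, so it is not contained in that phase. Hence $\mu'<t$.

Both $\mu$ and $\mu'$ are therefore boundaries after step $t$. So the block ending at $\mu'$ lies within $(\mu,t]$ and has at most $k+1$ distinct pages. This block survives step $t'$ and is not ripe then. By Observation 1, it has more than $|P(\mu',t']|=k+1$ distinct pages, a contradiction. ∎

#### Part 2: Overlapping cuts

**Lemma 6.** *The total excess of all overlapping cuts is at most $2\,\mathrm{OPT}_h$.*

*Proof.* Fix an optimal $h$-schedule $O$, and consider a merge at step $t$ triggered by $(a,b]$. For each page of $L\cap R$ outside $O(b)$, its first request in $(b,t]$ is a fault of $O$. We charge these faults to the merge. There are at least $|L\cap R|-h$ of them, which is at least $\eta/2$ for an overlapping cut.

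A charged request and the previous request to the same page are placed in a common block for the first time by this merge. Hence no fault is charged twice. ∎

#### Part 3: Drifting cuts

We fix a phase $Q_i$ with $i\ge2$ and write $e=e_i$. A drifting cut in $Q_i$ is *small* if $\eta<13e$, and *large* otherwise.

**Lemma 7.** *The total excess of the small drifting cuts in $Q_i$ is at most $78e$.*

*Proof.* Consider drifting cuts at steps $t<t'$ of $Q_i$, using primes for the second one. The block $B_{t'}$ has more than $k$ distinct pages, so it starts before $Q_i$ and contains $t$.

After step $t'-1$, the interval $B_t$ lies within a single block. This block either triggers the second cut or comes after the block that does. Hence $|L\cup R|\le\max\{|L'|,|R'|\}=|L'|$. By (5),
$$\eta\le\eta'-|R'\setminus L'|<\tfrac56\,\eta' .$$
The excesses thus grow geometrically, and those below $13e$ sum to at most $6\cdot13e$. ∎

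**Lemma 8.** *The expected number of large drifting cuts in $Q_i$ is at most $64$.*

*Proof.* We define a family of candidate blocks, bound the probability that a candidate triggers a cut in $Q_i$, and sum over the candidates.

*The triggering block is old.* Suppose that $(a,b]$ triggers a large drifting cut in $Q_i$. We claim that $b$ precedes $Q_{i-1}$. Otherwise $R\subseteq P(\widehat Q_i)$, and there are two cases.

- If $(a,b]\subseteq\widehat Q_i$, then $\eta\le e$.
- If not, then $(a,b]$ contains $Q_{i-2}$, which has $k$ distinct pages. So $|R\setminus L|\le|P(\widehat Q_i)|-k\le e$, and (5) gives $\eta<6e$.

Both cases contradict $\eta\ge13e$.

*Candidates.* Let $\tau$ be the last time of $Q_{i-1}$. Take any block $B_b=(a,b]$ created before $Q_{i-1}$, whether or not it is still present. Put $L=P(a,b]$ and $R_0=P(b,\tau]$, and define
$$x=|R_0\setminus L|,\qquad y=|L\setminus R_0|,\qquad z=|P(a,\tau]|-h .$$
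We call $B_b$ a *candidate* if $a$ is still a boundary after step $\tau$, and
$$z\ge12e,\qquad y\ge z/4,\qquad x<y .$$
The endpoint $a$ is determined by $\xi_1,\dots,\xi_{b-1}$, and only a block older than $B_b$ can trigger the removal of $a$. Thus the numbers $x,y,z$, and whether $B_b$ is a candidate, are determined by $\xi_1,\dots,\xi_{b-1}$.

Since $R_0\supseteq P(Q_{i-1})$, at most $|P(\widehat Q_i)|-k\le e$ pages outside $R_0$ are requested during $Q_i$. For $t\in Q_i$ and $R=P(b,t]$, we therefore have
$$|R\setminus L|\le x+e,\qquad y-e\le|L\setminus R|\le y,\qquad z\le|L\cup R|-h\le z+e. \tag{6}$$

Suppose that $B_b$ triggers a large drifting cut in $Q_i$. Then it survived step $\tau$, so $a$ remained a boundary and $x<\xi_by\le y$. By (5) and (6), $z\ge12e$ and $y>\eta/4\ge z/4$. Hence $B_b$ is a candidate. As it becomes ripe in $Q_i$, (6) also gives
$$\frac xy<\xi_b\le\frac{x+e}{y-e}.$$
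For a candidate, $x<y$ and $y\ge3e$, so this interval has length
$$\frac{e(x+y)}{y(y-e)}\le\frac{3e}{y}\le\frac{12e}{z}.$$
The density of $\xi_b$ is $2$. Conditioned on $\xi_1,\dots,\xi_{b-1}$, a candidate thus triggers a large drifting cut in $Q_i$ with probability at most $24e/z$.

*Candidates with the same left endpoint.* These have the same value of $z$. Let $(a,b]$ and $(a,b']$ be two of them, with $b<b'$ and page sets $L$ and $L'$.

The first block disappears at some step $t\le b'$. Since $a$ remains a boundary, the block itself triggers that merge. At that step $R\subseteq R_0$, so Observation 1 gives $|R\setminus L|\ge y/2\ge z/8$. It follows that $|L'|\ge|L|+z/8$.

Every candidate satisfies $h\le k\le|R_0|<|L|\le h+z$. So at most eight candidates share a left endpoint.

*Candidates with different left endpoints.* Let $(a,b]$ and $(a',b']$ be candidates with $a<a'$. We have $b\le a'$, as otherwise $a'$ would have been removed by step $b$. Hence $P(a',\tau]\subseteq P(b,\tau]$, and $z'\le z-y\le\frac34z$.

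All values of $z$ are at least $12e$. Therefore, for every outcome of the thresholds,
$$\sum_{\text{candidates}}\frac{24e}{z}\le8\cdot\frac{24e}{12e}\sum_{j\ge0}\Big(\frac34\Big)^j=64 .$$
Each block triggers at most one merge. Summing the conditional probabilities and taking expectations proves the lemma. ∎

#### Main Result

**Theorem 9.** *For every request sequence and all $1\le h\le k<n$, Merge-Mark satisfies*
$$\mathbf E[F_k]\le1157\,\Big(4+\ln\frac{k}{k-h+1}\Big)\,\mathrm{OPT}_h .$$

*Proof.* We sum the weights of the proper epochs according to how they end.

- By (4) and Lemma 6, overlapping cuts contribute at most $4\,\mathrm{OPT}_h$ in total.
- By (3) and Lemma 5, overflows and the last epoch contribute at most $4e_i$ in phase $Q_i$.
- By (4) and Lemmas 7 and 8, drifting cuts contribute at most $2(78+64)e_i=284e_i$ in phase $Q_i$, in expectation.

By (2), the expected total weight is at most $(4+4\cdot288)\,\mathrm{OPT}_h=1156\,\mathrm{OPT}_h$. The theorem now follows from Lemma 4. ∎

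## 5 Arbitrary Cost Functions

### 5.1 Upper Bound

Assume that $D<\infty$, and let $\varepsilon=1/(2D)$. We compare cache $k$ with an offline cache of size $h(k)=k-\lfloor\varepsilon k\rfloor$. The next lemma shows that this loss of capacity costs at most a factor of two.

**Lemma 10.** *It holds that $\sum_{k=0}^{n-1}\Delta_k\,\mathrm{OPT}_{h(k)}\le2\,\mathrm{OPT}+nc_n$.*

*Proof.* By Lemma 1 and $d\le n$, it suffices to show that, for every $N\ge1$,
$$\sum_{k\ge0}\Delta_k\,(N-h(k))^+\le2W(N).$$
The function $h(\cdot)$ is unbounded and grows in steps of $0$ or $1$. Choose $M$ with $h(M)=N$. Then $(N-h(k))^+\le(M-k)^+$ for all $k$, so by (1) the sum is at most $W(M)$.

Since $M-N\le\varepsilon M$, the definition of $D$ gives
$$W(M)-W(N)\le\varepsilon Mc_M\le\varepsilon D\,W(M)=W(M)/2 .$$
Hence $W(M)\le2W(N)$. ∎

**Theorem 11.** *For every cost function with $D<\infty$, Merge-Mark is $O(1+\log D)$-competitive, with an absolute constant in the $O$-notation.*

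*Proof.* We have $F_0=T=\mathrm{OPT}_0$. For $k\ge1$, we have $1\le h(k)\le k$ and $k/(k-h(k)+1)\le2D$. Theorem 9 therefore gives $\mathbf E[F_k]\le1157\,(4+\ln 2D)\,\mathrm{OPT}_{h(k)}$ for all $k<n$. We sum with weights $\Delta_k$ and apply Lemma 10. ∎

### 5.2 Lower Bound

**Theorem 12.** *Let $x=Nc_N/W(N)$ for some $N$ with $c_N>0$. If $x$ exceeds an absolute constant, then every randomized online algorithm has competitive ratio at least $\ln x-2\ln\ln x-3$.*

*Proof.* Note that $N\ge x$. Let $m=\lceil N(\ln x)^2/x\rceil$, $f=N-1$ and $M=f+m$. We use a list of $M$ pages and $T$ independent, uniformly random requests. Every online algorithm pays $T\,W(M)/M$ in expectation.

For the offline strategy, we call the first $f$ positions the *front* and the others the *back*. We divide the input greedily into phases with at most $f$ distinct pages. A page requested in the front is not moved. A page requested in the back is swapped with a uniformly random front page that is not requested anywhere in the current phase. Such a page exists, because at most $f-1$ pages of the phase are then in the front.

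Each back position is accessed at most once per phase, so these accesses cost at most $W(M)$ per phase. In an infinite input, the phase lengths are independent and identically distributed, with mean
$$\sum_{j=1}^{f}\frac{M}{M-j}\ \ge\ M\ln y,\qquad\text{where }y=M/m .$$
By the elementary renewal theorem, the expected number of phases is at most $(1+o(1))\,T/(M\ln y)$ as $T\to\infty$.

Both the input distribution and the strategy are symmetric in the front positions, so these positions have the same expected number of accesses. Their expected total cost is at most $T\,W(f)/f\le T\,W(N)/N=Tc_N/x$.

As $W(M)\ge mc_N$, letting $T\to\infty$ shows that the competitive ratio is at least
$$\frac{W(M)/M}{W(M)/(M\ln y)+c_N/x}\ \ge\ \frac{1}{1/\ln y+y/x}\ \ge\ \ln y-\frac{y(\ln y)^2}{x}.$$
For large $x$, we have $x/(2(\ln x)^2)\le y\le2x/(\ln x)^2\le x$. The last expression is then at least $\ln x-2\ln\ln x-\ln2-2$. ∎

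We may take $x$ arbitrarily close to $D$, and every competitive ratio is at least $1$. So for finite $D$, the optimal randomized ratio is $\Theta(1+\log D)$, and Merge-Mark attains it up to a universal constant factor. If $D=\infty$, no algorithm is competitive.

### 5.3 On the Deterministic Ratio

To compare the two settings, we estimate the deterministic ratio in terms of $D$. Apart from Lemma 10, the arguments are standard (cf. [5, 11]).

**Theorem 13.** *For $D<\infty$, the optimal deterministic ratio lies between $D$ and $6D$.*

*Proof.* For the upper bound, consider Move-To-Front and fix $k$. Divide the input greedily into minimal intervals with $k+1$ distinct pages, possibly followed by an incomplete interval. Cache $k$ faults at most $k+1$ times in each interval. Every $h(k)$-schedule faults at least $k+1-h(k)$ times in each complete one. Since $(k+1)/(k+1-h(k))\le2D+1\le3D$, we get $F_k\le3D\cdot\mathrm{OPT}_{h(k)}+k+1$. Lemma 10 gives the ratio $6D$.

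For the lower bound, take $N$ pages and always request the last page of the online list, at cost $c_N$. By averaging, some fixed assignment of pages to positions serves these $T$ requests at cost at most $T\,W(N)/N$.

The offline strategy swaps a requested page into its assigned position whenever it finds the page behind that position. A page in its assigned position is never displaced, so each page costs more than its assigned cost at most once. Hence $\mathrm{OPT}\le T\,W(N)/N+Nc_N$, and the ratio is at least $Nc_N/W(N)$. ∎

## 6 Future Work

Our upper and lower bounds differ by a large constant factor, which we did not try to reduce. It would be interesting to know whether one algorithm can achieve the ratio $(1+o(1))\ln D$ for all cost functions.

Our ratios are worst-case over the list length. For one fixed length $n$, the proof of Theorem 12 applies only when $M\le n$, so a smaller ratio may be possible if the costs rise sharply only near the end of the list. Finally, we do not know whether nested caches can achieve the optimal paging ratios when pages have different weights.
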